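\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\load}{\operatorname{load}}
\newcommand{\NP}{\textsf{\upshape NP}}
\newcommand{\PP}{\textsf{\upshape P}}

\title{On the Strong NP-Hardness of\\ the Ring Loading Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Ring Loading problem has been known to be weakly NP-hard since 1994, while
the existence of a pseudo-polynomial algorithm has remained open. We prove that
the problem is strongly NP-hard. Consequently, unless $\PP=\NP$, it has neither a
pseudo-polynomial algorithm nor a fully polynomial-time approximation scheme.
Hardness holds on $n$-node rings whose demands take only three values $1$, $4$,
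and $M\le n$. This restriction is tight in two respects: we solve the problem in
polynomial time if the demands take two arbitrary values, and also if they are
integers bounded by a constant.
\end{abstract}

\section{Introduction}

An instance of \emph{Ring Loading} consists of an undirected cycle on $n$ nodes
and a set of \emph{demands}, each of which is a pair of nodes with a positive
integer \emph{value}. Every demand has to be sent, as a whole, along one of the
two arcs joining its endpoints. The \emph{load} of an edge is the total value
sent through it, and the goal is to minimize the maximum load. Cosares and
Saniee~\cite{CS94} introduced the problem as a model for the design of SONET
rings. It has since become one of the basic special cases of unsplittable
multicommodity flow.

Much is known about approximate solutions. If demands may be split between the
two arcs, the optimum load $L^*$ is computable in polynomial time; see
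e.g.~\cite{MKT97}. Schrijver, Seymour, and Winkler~\cite{SSW98} showed how to
find an unsplittable routing of load at most $L^*+\frac32D$, where $D$ is the
largest demand value. The constant was lowered to $\frac{19}{14}$ by
Skutella~\cite{Sku16}, to $\frac{13}{10}$ by D\"aubel~\cite{Dau22}, and recently
to $\frac54$ in~\cite{FiveFourths}. Building on~\cite{SSW98},
Khanna~\cite{Kha97} obtained a polynomial-time approximation scheme.

The complexity of exact solution is less well understood. If all demands have
the same value, the problem is solvable in polynomial time by the work of
Frank~\cite{Fra85}, which rests on the theorem of Okamura and
Seymour~\cite{OS81}. In general it is NP-hard by a reduction from
Partition~\cite{CS94}. That reduction needs exponentially large values and says
nothing about instances with small ones. Whether Ring Loading is strongly NP-hard
or solvable in pseudo-polynomial time is recorded as an open question by
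Skutella~\cite[Section~1]{Sku16}. Strong NP-hardness is known for selecting a
most profitable set of demands that fits on a path~\cite{BSW14,CWMX12}, but in
Ring Loading there are no profits and no demand may be rejected.

Here we answer the question.

\begin{theorem}\label{thm:main}
It is NP-complete to decide whether a Ring Loading instance has a routing of load
at most a given integer~$L$, even if all demand values lie in $\{1,4,M\}$, where
$M\le n$ is a power of~$4$, and no two demands share an endpoint. In particular,
Ring Loading is strongly NP-hard.
\end{theorem}

The optimum of such an instance is an integer not exceeding $n^2$, so a solution
within a factor of $1+1/(2n^2)$ is optimal. Hence, unless $\PP=\NP$, Khanna's
approximation scheme cannot be replaced by a fully polynomial one. Note also that
each of the three values divides the next.

Theorem~\ref{thm:main} uses three different values, one of which grows with the
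instance. Unless $\PP=\NP$, neither feature can be avoided.

\begin{theorem}\label{thm:easy}
Ring Loading is solvable
\begin{enumerate}
\item in polynomial time if the demands take at most two different values, which
  may be given in binary;
\item in time $n^{O(D)}$ if all demand values are integers not exceeding~$D$.
\end{enumerate}
\end{theorem}

Part~1 extends the tractability of uniform demands. Together with
Theorem~\ref{thm:main}, it places the border of tractability between two and
three different values. We do not know whether $D$ can be removed from the
exponent in Part~2.

\paragraph{Our strategy.}
We describe a routing by the set of demands that are flipped away from a fixed
edge. If all demands pairwise cross, then every load is a function of the total
value of this set and of one of its prefix sums, a description that goes back
to~\cite{SSW98}. Such instances yield to dynamic programming in pseudo-polynomial
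time. We work with a slightly larger family, in which every demand joins the
first half of the ring to the second. The two halves list the demands in two
different orders. Edge capacities then amount to \emph{upper} bounds on the prefix
sums in the first order and \emph{lower} bounds on the prefix sums in the second
(Section~\ref{s:flipping}). The capacities can be simulated by additional unit
demands (Section~\ref{s:padding}).

Our instances consist of \emph{light} and \emph{heavy} demands. The light demands
pairwise cross, and so do the heavy ones, but the two families are interleaved
differently in the two orders. The heavy demands come in pairs, and exactly one
member of each pair is flipped. One choice activates an upper bound on a light
prefix sum, and the other activates a lower bound on a light prefix sum that may
be far away. A heavy pair thus expresses a disjunction of two distant conditions
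(Section~\ref{s:heavy}).

The light demands store information. A prefix sum that is confined to a sliding
window of four integers, and grows only in steps of~$4$, keeps its residue
modulo~$4$. As the window slides, each residue occupies in turn its top and its
bottom, where it can be detected by a single inequality
(Section~\ref{s:residue}). In this way we can forbid any pair of values of two
variables over a four-element domain, provided that the constraints are arranged
monotonically. A grid admits such an arrangement, and this suffices to encode
Satisfiability (Section~\ref{s:reduction}).

The two parts of Theorem~\ref{thm:easy} are proved in Sections~\ref{s:two}
and~\ref{s:bounded}.

\section{Formal definitions}

\paragraph{Rings and routings.}
A \emph{ring} is an undirected cycle with $n\ge3$ nodes. A \emph{demand} is a
pair of distinct nodes, its \emph{endpoints}, together with a positive integer
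value. As usual, each pair of nodes carries at most one demand. A \emph{route} of
a demand is one of the two paths between its endpoints. A \emph{routing} chooses
a route for every demand, and $\load(e)$ denotes the total value of the demands
whose chosen routes contain the edge~$e$. The \emph{load of a routing} is
$\max_e\load(e)$. To \emph{flip} a demand means to replace its route by the other
one. We use this word as in the literature on circular-arc
graphs~\cite{McC03,KKV16}.

\paragraph{Capacities.}
In a \emph{capacitated instance}, every edge $e$ has an integer capacity $c(e)$.
A routing is \emph{feasible} if $\load(e)\le c(e)$ for all~$e$. The decision
version of Ring Loading is the case in which all capacities equal~$L$.

\paragraph{Cuts.}
Removing two distinct edges $e$ and $f$ splits the ring into two paths, called
the \emph{sides} of the cut $\{e,f\}$. A demand is \emph{separated} by the cut if
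its endpoints lie on different sides. A route of a separated demand contains
exactly one of $e$ and~$f$. A route of any other demand contains both or neither.

\paragraph{Weighted sets.}
If the elements of a set $X$ have weights $w(x)$, we write
$w(S)=\sum_{x\in S}w(x)$ for $S\subseteq X$.

\section{Flipping and prefix sums}\label{s:flipping}

Let $X$ be a set of $K\ge2$ \emph{items} with positive integer weights, and let
$\alpha$ and $\beta$ be linear orders on~$X$. Denote the set of the first $s$
items in~$\alpha$ by~$A_s$, and the set of the first $t$ items in~$\beta$
by~$B_t$.

\begin{definition}\label{def:two-order}
A \emph{two-order system} consists of $X,w,\alpha,\beta$ as above, an integer~$W$,
and integers $U_s$ and $V_t$ for $1\le s,t<K$. A \emph{solution} is a set
$S\subseteq X$ such that
\[
w(S)=W,\qquad w(S\cap A_s)\le U_s,\qquad w(S\cap B_t)\ge V_t
\qquad(1\le s,t<K).
\]
\end{definition}

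The \emph{two-order ring} of $X,w,\alpha,\beta$ has the nodes
$p_1,\ldots,p_K,q_1,\ldots,q_K$ in this cyclic order. An item $x$ that has
position $s$ in~$\alpha$ and position $t$ in~$\beta$ becomes the demand
$\{p_s,q_t\}$ of value $w(x)$. We name the edges
\[
e_0=q_Kp_1,\qquad e_s=p_sp_{s+1},\qquad e_K=p_Kq_1,\qquad f_t=q_tq_{t+1}
\qquad(1\le s,t<K).
\]
Every demand is separated by the cut $\{e_0,e_K\}$. For $S\subseteq X$, let $R_S$
be the routing that sends the items of $S$ through~$e_K$ and all other items
through~$e_0$. Every routing has this form.

\begin{lemma}\label{lem:flip}\mbox{}
\begin{enumerate}
\item Given a two-order system, one can compute capacities on its two-order ring
  such that $S$ is a solution iff $R_S$ is feasible. Their absolute values are at
  most $w(X)+|W|+2\max_{s,t}\{|U_s|,|V_t|\}$.
\item Given capacities $c$ on a two-order ring and an integer $W$ with
  $w(X)-c(e_0)\le W\le c(e_K)$, one can compute a two-order system whose solutions
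  are exactly the sets $S$ such that $w(S)=W$ and $R_S$ is feasible.
\end{enumerate}
Both computations take polynomial time.
\end{lemma}

\begin{proof}
Under $R_S$, the edge $e_s$ carries the items of $S$ that belong to $A_s$ and the
items outside $S$ that do not belong to~$A_s$. The edge $f_t$ carries the items of
$S\setminus B_t$ and those of $B_t\setminus S$. Hence
\begin{align}
\load(e_s)&=2w(S\cap A_s)-w(S)+w(X\setminus A_s) &&(0\le s\le K),\label{eq:e}\\
\load(f_t)&=w(S)-2w(S\cap B_t)+w(B_t) &&(1\le t<K).\label{eq:f}
\end{align}
In particular, $\load(e_0)=w(X)-w(S)$ and $\load(e_K)=w(S)$.

\textbf{1.} Set $c(e_0)=w(X)-W$ and $c(e_K)=W$. These two capacities are respected
iff $w(S)=W$. For $1\le s,t<K$, set
\[
c(e_s)=2U_s-W+w(X\setminus A_s),\qquad c(f_t)=W-2V_t+w(B_t).
\]
If $w(S)=W$, then \eqref{eq:e} and~\eqref{eq:f} show that these capacities are
respected iff $w(S\cap A_s)\le U_s$ and $w(S\cap B_t)\ge V_t$ for all $s$ and~$t$.

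\textbf{2.} If $w(S)=W$, the capacities of $e_0$ and $e_K$ are respected by
assumption. By \eqref{eq:e} and~\eqref{eq:f}, we can take
\[
U_s=\Bigl\lfloor\frac{c(e_s)+W-w(X\setminus A_s)}2\Bigr\rfloor,\qquad
V_t=\Bigl\lceil\frac{W+w(B_t)-c(f_t)}2\Bigr\rceil.\qedhere
\]
\end{proof}

\section{Removing the capacities}\label{s:padding}

Leveling the edges of a ring by local demands is a known device;
cf.~\cite{Dau22}. We need a version that uses only unit demands with distinct
endpoints. Since the new demands can be flipped as well, we install them twice on
each edge, which makes flipping them useless.

\begin{lemma}\label{lem:padding}
Given a capacitated instance, one can construct a Ring Loading instance and an
integer $L$ such that the former has a feasible routing iff the latter has a
routing of load at most~$L$. The construction subdivides edges and adds demands of
value~$1$ whose endpoints are pairwise distinct new nodes. Its running time is
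polynomial in the input size and in $\max_e|c(e)|$.
\end{lemma}

\begin{proof}
Let $L=\max\{0,\max_ec(e)\}$ and $\pi(e)=L-c(e)$. Replace each edge $e$ by two
consecutive paths, the \emph{segments} of~$e$, each having $2\pi(e)+1$ edges. On a
segment $v_0v_1\ldots v_{2\pi+1}$, where $\pi=\pi(e)$, place the \emph{padding
demands} $\{v_i,v_{2\pi+1-i}\}$ of value~$1$ for $1\le i\le\pi$. The \emph{short}
route of such a demand stays inside its segment and contains the \emph{middle
edge} $v_\pi v_{\pi+1}$. Its \emph{long} route avoids this middle edge and contains
all other segments entirely. An original demand uses either all or none of the
edges that replace~$e$. Thus routings of the original demands on the two rings
correspond to each other, and we write $\load(e)$ for the load that they induce
on the original edge~$e$.

$(\Longrightarrow)$ Extend a feasible routing by giving every padding demand its
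short route. Each edge in a segment of $e$ then has load at most
$\load(e)+\pi(e)\le L$.

$(\Longleftarrow)$ Consider a routing of load at most~$L$, and suppose that $k$
padding demands altogether take their long routes. Fix an original edge~$e$. One
of its two segments contains the endpoints of only $k'\le k/2$ of these demands.
The middle edge of that segment has load
\[
\load(e)+(\pi(e)-k')+(k-k')\ \ge\ \load(e)+\pi(e).
\]
Therefore $\load(e)\le L-\pi(e)=c(e)$.
\end{proof}

\section{Heavy items as disjunctions}\label{s:heavy}

We now introduce a problem with a single order, in which distant prefix sums may
be linked by clauses.

\begin{definition}\label{def:disj}
A \emph{disjunctive system} consists of the following data.
\begin{itemize}
\item Positive integer weights $w_1,\ldots,w_N$, with sum~$T$.
\item Integer \emph{bounds} $0\le\lambda_t\le\mu_t\le T$ for $1\le t\le N$, where
  $\lambda_N=\mu_N$.
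\item Integer \emph{clauses} $(s_j,u_j,t_j,v_j)$ for $1\le j\le m$, where $m\ge1$,
  $0\le u_j,v_j\le T$, and
  \begin{equation}\label{eq:mono}
  1\le s_1<\cdots<s_m\le N,\qquad 1\le t_1<\cdots<t_m\le N.
  \end{equation}
\end{itemize}
For $I\subseteq\{1,\ldots,N\}$, put $y(t)=\sum_{i\in I,\,i\le t}w_i$. The set $I$
is a \emph{solution} if $\lambda_t\le y(t)\le\mu_t$ for all~$t$ and, for all~$j$,
\begin{equation}\label{eq:clause}
y(s_j)\le u_j\quad\text{or}\quad y(t_j)\ge v_j.
\end{equation}
\end{definition}

No relation between $s_j$ and $t_j$ is assumed. Condition~\eqref{eq:mono} is the
only restriction on the positions of the clauses.

\begin{lemma}\label{lem:heavy}
Given a disjunctive system and an integer $M>T$, one can construct in polynomial
time a two-order system that is solvable iff the disjunctive system is. Its items
have the weights $w_1,\ldots,w_N$ and, $2m$ times, the weight~$M$. All its numbers
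lie between $0$ and $(m+1)M$.
\end{lemma}

\begin{proof}
Take \emph{light} items $1,\ldots,N$ with the weights $w_1,\ldots,w_N$. For each
clause~$j$, take a \emph{pair} of \emph{heavy} items $h_j,h'_j$ of weight~$M$. Both
orders list the light items increasingly. In~$\alpha$, insert $h_j,h'_j$, in this
order, immediately after the light item~$s_j$. In~$\beta$, insert them immediately
after the light item~$t_j$. By~\eqref{eq:mono}, the pairs appear in both orders by
increasing index.

A nonempty prefix $P$ of either order is of one of two kinds. Either it consists
of the first $t\ge1$ light items and the first $j\ge0$ pairs, in which case we
call it \emph{closed of type} $(t,j)$, or it ends with some~$h_j$. We impose the
following conditions on~$S$:
\begin{align}
w(S\cap P)&\le jM+\mu_t
  &&\text{if $P$ is a closed prefix of $\alpha$ of type $(t,j)$;}\label{eq:a1}\\
w(S\cap P)&\ge jM+\lambda_t
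  &&\text{if $P$ is a closed prefix of $\beta$ of type $(t,j)$;}\label{eq:b1}\\
w(S\cap P)&\le jM+u_j
  &&\text{if $P$ is the prefix of $\alpha$ ending with $h_j$;}\label{eq:a2}\\
w(S\cap P)&\ge (j-1)M+v_j
  &&\text{if $P$ is the prefix of $\beta$ ending with $h_j$.}\label{eq:b2}
\end{align}
The set of all items is closed of type $(N,m)$ in both orders. For this set,
\eqref{eq:a1} and~\eqref{eq:b1} say that $w(S)=W$, where $W=mM+\lambda_N$. Thus we
have defined a two-order system.

Let $S$ be any set of items. Let $I$ be its light part, with prefix sums $y(t)$,
and let $\nu_j$ be the number of heavy items of $S$ in the first $j$ pairs. Note
that $0\le y(t)\le T<M$.

Suppose that $S$ is a solution. Condition~\eqref{eq:a1} for the prefix of $\alpha$
ending with $h'_j$ gives $\nu_jM<(j+1)M$. Condition~\eqref{eq:b1} for the prefix of
$\beta$ ending with $h'_j$ gives $(\nu_j+1)M>jM$. Hence $\nu_j=j$ for all~$j$, that
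is,
\begin{equation}\label{eq:one}
\text{$S$ contains exactly one item of each pair.}
\end{equation}

Now consider any $S$ with property~\eqref{eq:one}. For a closed prefix $P$ of type
$(t,j)$ we have $w(S\cap P)=jM+y(t)$. Every $t$ occurs in the type of some closed
prefix of each order. Therefore, \eqref{eq:a1} and~\eqref{eq:b1} together are
equivalent to $\lambda_t\le y(t)\le\mu_t$ for all~$t$. The meaning of the other two
conditions depends on the choice made in pair~$j$.
\begin{description}
\item[$h_j\in S$:] Condition~\eqref{eq:a2} reads $y(s_j)\le u_j$.
  Condition~\eqref{eq:b2} reads $M+y(t_j)\ge v_j$ and is always true.
\item[$h'_j\in S$:] Condition~\eqref{eq:a2} reads $y(s_j)\le M+u_j$ and is always
  true. Condition~\eqref{eq:b2} reads $y(t_j)\ge v_j$.
\end{description}
It follows that the light part of a solution $S$ solves the disjunctive system.
Conversely, a solution $I$ of the disjunctive system extends to a solution~$S$: add
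$h_j$ if $y(s_j)\le u_j$, and add $h'_j$ otherwise.
\end{proof}

\section{Storing a residue in a prefix sum}\label{s:residue}

\begin{definition}\label{def:excl}
An \emph{exclusion system} has variables $z_1,\ldots,z_r$ ranging over
$\{0,1,2,3\}$ and a list of $m\ge1$ \emph{exclusions}
\[
z_{i_j}\ne a_j\quad\text{or}\quad z_{i'_j}\ne b_j\qquad(1\le j\le m),
\]
where $a_j,b_j\in\{0,1,2,3\}$. A \emph{solution} is an assignment satisfying all
exclusions. The system is \emph{monotone} if $i_1\le\cdots\le i_m$ and
$i'_1\le\cdots\le i'_m$.
\end{definition}

\begin{lemma}\label{lem:residue}
Given a monotone exclusion system, one can construct in polynomial time a
disjunctive system with weights in $\{1,4\}$ that is solvable iff the exclusion
system is.
\end{lemma}

\begin{proof}
The sequence of weights consists of $r$ identical \emph{blocks}, one for each
variable. A block has length $\ell=4m+6$ and reads
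\[
1,\ 1,\ 1,\ \underbrace{4,\ \ldots,\ 4}_{4m},\ 1,\ 1,\ 1.
\]
Put $H=4m+3$. For $1\le i\le r$ and $0\le k\le4m$, let
\[
\tau(i,k)=(i-1)\ell+3+k,\qquad y_i(k)=y(\tau(i,k))-(i-1)H.
\]
Thus $\tau(i,k)$ is the position in block $i$ reached after the first three unit
weights and $k$ weights equal to~$4$. We choose the bounds so as to require
\begin{equation}\label{eq:window}
y(i\ell)=iH,\qquad k\le y_i(k)\le k+3\qquad(1\le i\le r,\ 0\le k\le4m).
\end{equation}
All other positions get the trivial bounds $0$ and~$T$.

Suppose that $I$ satisfies~\eqref{eq:window}. Then $z_i=y_i(0)$ belongs to
$\{0,1,2,3\}$. Since $y_i(k+1)-y_i(k)\in\{0,4\}$, we see that
\begin{equation}\label{eq:res}
\text{$y_i(k)$ is the unique integer in $[k,k+3]$ congruent to $z_i$ modulo $4$;}
\end{equation}
see Fig.~\ref{fig:window}. We say that $I$ \emph{encodes} the assignment
$(z_1,\ldots,z_r)$.

\begin{figure}
\centering
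\begin{tabular}{c|cccccccc}
$k$     & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7\\\hline
$z_i=0$ & \underline{0} & \textbf{4} & 4 & 4 & \underline{4} & \textbf{8} & 8 & 8\\
$z_i=1$ & 1 & \underline{1} & \textbf{5} & 5 & 5 & \underline{5} & \textbf{9} & 9\\
$z_i=2$ & 2 & 2 & \underline{2} & \textbf{6} & 6 & 6 & \underline{6} & \textbf{10}\\
$z_i=3$ & \textbf{3} & 3 & 3 & \underline{3} & \textbf{7} & 7 & 7 & \underline{7}
\end{tabular}
\caption{The numbers $y_i(k)$. In any four consecutive columns, each value of $z_i$
appears once at the top of the window $[k,k+3]$ (bold) and once at its bottom
(underlined).}\label{fig:window}
\end{figure}

Every assignment is encoded by some $I$ satisfying~\eqref{eq:window}. Indeed, in
block $i$ select $z_i$ of the first three items. Going from $k$ to $k+1$, select
the next item of weight~$4$ exactly when $y_i(k)=k$; this keeps the sum inside the
window. Finally, select $H-y_i(4m)\in\{0,1,2,3\}$ of the last three items.

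It remains to express the exclusions. For the $j$-th one, choose
$k_j,k'_j\in\{4j-4,\ldots,4j-1\}$ with
\[
k_j+3\equiv a_j\pmod4,\qquad k'_j\equiv b_j\pmod 4.
\]
By~\eqref{eq:res},
\[
z_{i_j}\ne a_j\iff y_{i_j}(k_j)\le k_j+2,\qquad
z_{i'_j}\ne b_j\iff y_{i'_j}(k'_j)\ge k'_j+1.
\]
Hence the $j$-th exclusion is equivalent to the clause~\eqref{eq:clause} with
\begin{align*}
s_j&=\tau(i_j,k_j), & u_j&=(i_j-1)H+k_j+2,\\
t_j&=\tau(i'_j,k'_j), & v_j&=(i'_j-1)H+k'_j+1.
\end{align*}
We have $i_j\le i_{j+1}$ and $k_j<k_{j+1}$, which implies $s_j<s_{j+1}$. In the same
way $t_j<t_{j+1}$, so~\eqref{eq:mono} holds. The bounds in~\eqref{eq:window} and the
numbers $u_j,v_j$ lie between $0$ and $rH\le T$, and the last prefix sum is
prescribed exactly. Thus we have a disjunctive system. Its solutions are precisely
the sets that satisfy~\eqref{eq:window} and encode a solution of the exclusion
system.
\end{proof}

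\section{A reduction from Satisfiability}\label{s:reduction}

Monotonicity in Definition~\ref{def:excl} is essentially the condition defining a
one-queue layout of a graph. The next proof uses the layout of a grid by diagonals,
which is known from Heath and Rosenberg~\cite{HR92}.

\begin{lemma}\label{lem:sat}
Given a CNF formula, one can construct in polynomial time a monotone exclusion
system that is solvable iff the formula is satisfiable.
\end{lemma}

\begin{proof}
Let the formula have variables $x_1,\ldots,x_\nu$ and clauses $C_1,\ldots,C_\kappa$,
where $\nu,\kappa\ge1$. Introduce a variable for each \emph{cell} $(g,h)$ with
$0\le g\le\nu$ and $1\le h\le\kappa$. We regard its four values as pairs of bits
$(\xi,\phi)$, a \emph{truth value} and a \emph{flag}. There are two kinds of
constraints.
\begin{itemize}
\item The cells $(g,h)$ and $(g,h+1)$ have the same truth value.
\item Let $g\ge1$, and let $(\xi,\phi)$ and $(\xi',\phi')$ be the values of the cells
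  $(g-1,h)$ and $(g,h)$. Then $\phi'=1$ iff $\phi=1$ or setting $x_g:=\xi'$ makes a
  literal of $C_h$ true. In addition, $\phi=0$ if $g=1$, and $\phi'=1$ if $g=\nu$.
\end{itemize}
By the constraints of the first kind, the truth values define an assignment to
$x_1,\ldots,x_\nu$. Those of the second kind force the flag of $(g,h)$ to indicate
whether one of $x_1,\ldots,x_g$ satisfies~$C_h$, and they require this flag to be set
for $g=\nu$. Hence the constraints can be met iff the formula is satisfiable.

Number the cells in the lexicographic order of $(g+h,g)$. Every constraint joins a
cell $\gamma$ to one of its \emph{successors} $\gamma+(1,0)$ and $\gamma+(0,1)$. We
claim that, if $\gamma_1<\gamma_2$, then no successor of $\gamma_1$ comes after a
successor of~$\gamma_2$. Let $\gamma_1=(g_1,h_1)$ and $\gamma_2=(g_2,h_2)$. The claim
is clear if $g_1+h_1<g_2+h_2$. Otherwise the two sums are equal and $g_1+1\le g_2$.
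All the successors then have the same coordinate sum. The first coordinate of a
successor of $\gamma_1$ is at most $g_1+1$, and that of a successor of $\gamma_2$ is
at least~$g_2$. This proves the claim.

Sort the constraints by their first cells, breaking ties by the second cells. By
the claim, the sequence of second cells is nondecreasing too. Replace each
constraint by one exclusion for each of the at most 16 pairs of values that it
forbids. The resulting system is monotone.
\end{proof}

We can now prove Theorem~\ref{thm:main}. Membership in \NP\ is obvious. Given a CNF
formula, we proceed as follows.

\begin{description}
\item[\it Step 1.] Construct a monotone exclusion system by Lemma~\ref{lem:sat}.
\item[\it Step 2.] Convert it into a disjunctive system by Lemma~\ref{lem:residue}.
  The weights are $1$ and~$4$, so their sum $T$ is polynomially bounded in the size
  of the formula.
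\item[\it Step 3.] Let $M$ be the least power of $4$ exceeding~$T$, and apply
  Lemma~\ref{lem:heavy}. This gives a two-order system with weights in $\{1,4,M\}$.
  Since $M\le4T$, all its numbers are polynomially bounded.
\item[\it Step 4.] Pass to the two-order ring with the capacities of
  Lemma~\ref{lem:flip}.1. The capacities are polynomially bounded, and no two
  demands share an endpoint.
\item[\it Step 5.] Remove the capacities by Lemma~\ref{lem:padding}. By the bound in
  Step~4, this takes polynomial time. The new demands have value~$1$, and all
  endpoints remain distinct.
\item[\it Step 6.] If the ring has fewer than $M$ nodes, subdivide an edge until it
  has $M$ nodes. This does not change the load of any routing.
\end{description}

Each step preserves solvability. Thus the final instance has a routing of load at
most $L$ iff the formula is satisfiable, which proves Theorem~\ref{thm:main}.

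\section{Two demand values}\label{s:two}

For a set of demands, let $\delta(e,f)$ be the number of those separated by the cut
$\{e,f\}$, and put $\delta(e,e)=0$. Call an integer function $\ell$ on the edges
\emph{admissible} for this set if, for all edges $e$ and~$f$, possibly equal, the
\emph{slack}
\[
\ell(e)+\ell(f)-\delta(e,f)
\]
is nonnegative and even. For any routing, the function counting the routes through
each edge is admissible. The converse is the case of a ring in the theorem of
Okamura and Seymour. We recall its short proof, which also supplies the algorithm
that we need.

\begin{lemma}[Okamura and Seymour~\cite{OS81}]\label{lem:OS}
If $\ell$ is admissible, then there is a routing in which each edge $e$ lies on at
most $\ell(e)$ routes. It can be found in polynomial time.
\end{lemma}

\begin{proof}
We use induction on the number of demands. If there are none, it suffices to note
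that $\ell\ge0$. Otherwise take a demand, with routes $P_1$ and~$P_2$. If we delete it
and decrease $\ell$ by~$1$ along~$P_i$, then the slack drops by~$2$ for the pairs of
edges of~$P_i$ and stays the same for all other pairs. So we can proceed by induction
unless each $P_i$ contains edges $e_i,f_i$, possibly equal, with slack~$0$.

Suppose that this happens, and name the edges so that their cyclic order is
$e_1,f_1,e_2,f_2$. They divide the nodes into four consecutive, possibly empty,
parts. A demand with both endpoints in one part contributes to neither of the sums
\[
\delta(e_1,f_1)+\delta(e_2,f_2)\qquad\text{and}\qquad\delta(e_1,e_2)+\delta(f_1,f_2).
\]
A demand joining two neighboring parts contributes $1$ to each sum. A demand joining
two opposite parts contributes $2$ to the second sum and at most $2$ to the first.
The chosen demand contributes $0$ to the first sum and $2$ to the second. Hence
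\[
\ell(e_1)+\ell(f_1)+\ell(e_2)+\ell(f_2)=\delta(e_1,f_1)+\delta(e_2,f_2)
<\delta(e_1,e_2)+\delta(f_1,f_2),
\]
which contradicts admissibility.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:easy}.1]
Let the values be $d_1$ and~$d_2$, and let $m$ be the number of demands. The optimum
has the form $id_1+jd_2$ with $0\le i,j\le m$. It is therefore enough to find a
feasible routing of a capacitated instance whenever one exists.

Let $\delta_h$ refer to the demands of value~$d_h$. By Lemma~\ref{lem:OS}, a feasible
routing exists iff there are functions $\ell_1,\ell_2$ with values in $\{0,\ldots,m\}$
such that $\ell_h$ is admissible for the demands of value~$d_h$ and
\begin{equation}\label{eq:cap}
d_1\ell_1(e)+d_2\ell_2(e)\le c(e)\qquad\text{for all $e$.}
\end{equation}
Moreover, the routing can be computed from $\ell_1$ and~$\ell_2$.

Fix an edge $e_0$ and try all four possibilities for the parities of $\ell_1(e_0)$ and
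$\ell_2(e_0)$. For every $e$, restrict $\ell_h(e)$ to the numbers in $\{0,\ldots,m\}$
that are congruent to $\ell_h(e_0)+\delta_h(e_0,e)$ modulo~$2$. This restriction is
necessary for admissibility. It also makes all slacks even, because
$\delta_h(e_0,e)+\delta_h(e_0,f)\equiv\delta_h(e,f)\pmod2$. What remains are the
inequalities~\eqref{eq:cap} and
\begin{equation}\label{eq:cut}
\ell_h(e)+\ell_h(f)\ge\delta_h(e,f)\qquad\text{for $e\ne f$ and $h=1,2$.}
\end{equation}

Each of these inequalities involves two unknowns, so we can use the standard
translation into 2-Satisfiability; see~\cite{HMNT93}. For each unknown $x$, take
Boolean variables $[x\ge i]$ for $0\le i\le m+1$. Require $[x\ge0]$ to be true and
$[x\ge m+1]$ to be false, and add the implications $[x\ge i+1]\to[x\ge i]$. For each
$i\le m$ of the wrong parity, add $[x\ge i]\to[x\ge i+1]$. If the values $x=i$ and
$x'=j$ violate an inequality~\eqref{eq:cap}, then so do all componentwise larger
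values, and we add the clause $\neg[x\ge i]\vee\neg[x'\ge j]$. If they violate an
inequality~\eqref{eq:cut}, then so do all componentwise smaller values, and we add
$[x\ge i+1]\vee[x'\ge j+1]$. The satisfying assignments of this formula correspond
exactly to the required pairs $\ell_1,\ell_2$. The formula has polynomial size and is
solved in polynomial time~\cite{APT79}.
\end{proof}

\section{Bounded demand values}\label{s:bounded}

Throughout this section, all values are integers between $1$ and~$D$. Given a routing
and a cut $\{e,f\}$, a \emph{detour} on a side $P$ is a demand that has both endpoints
in $P$ and whose route contains $e$ and~$f$. Call a feasible routing \emph{economical}
if it minimizes $\sum_e\load(e)$ among all feasible routings. The following lemma is
an integral version of the uncrossing argument for split routings in~\cite{SSW98}.

\begin{lemma}\label{lem:detour}
In an economical routing, every cut has a side with fewer than $D$ detours.
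\end{lemma}

\begin{proof}
Suppose that both sides $P$ and $Q$ of $\{e,f\}$ have at least $D$ detours. List $D$ of
them on each side, and let $0=a_0<\cdots<a_D$ and $0=b_0<\cdots<b_D$ be the partial
sums of their values. We may assume $a_D\le b_D$. For each $i$, let $j(i)$ be the least
index with $b_{j(i)}\ge a_i$. The $D+1$ differences $b_{j(i)}-a_i$ lie in
$\{0,\ldots,D-1\}$, so two of them coincide. Hence there are a set of detours on $P$
and a set of detours on $Q$ with the same total value $\sigma>0$.

Flip all demands in these two sets. An edge inside $P$ loses $\sigma$ from the detours
on $Q$ and gains at most $\sigma$ from those on~$P$. The same holds with $P$ and $Q$
interchanged. The edges $e$ and $f$ lose $2\sigma$ each. The routing stays feasible and
the sum of the loads decreases, a contradiction.
\end{proof}

\begin{lemma}\label{lem:dp}
For a capacitated two-order ring with $K$ items, a feasible routing can be found in
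time $K^{O(D)}$ if one exists.
\end{lemma}

\begin{proof}
Capacities above $KD$ can be lowered to~$KD$, and a negative capacity makes the instance
infeasible. We try every $W\in\{0,\ldots,KD\}$ allowed in Lemma~\ref{lem:flip}.2 and
consider the corresponding two-order system. For $S\subseteq X$ and $0\le s,t\le K$, put
\[
E_1(s,t)=(A_s\setminus B_t)\cap S,\qquad E_2(s,t)=(B_t\setminus A_s)\setminus S.
\]
The \emph{state} of $S$ at $(s,t)$ consists of $s$, $t$, these two sets, and the number
$w(S\cap A_s\cap B_t)$. It determines $w(S\cap A_s)$ and $w(S\cap B_t)$. It also tells
which items of the symmetric difference of $A_s$ and $B_t$ belong to~$S$.

Form a directed graph on all potential states that have $|E_1|,|E_2|\le D$ and obey the
bounds for $A_s$ and~$B_t$ (there are no such bounds for the indices $0$ and~$K$). There
are $K^{O(D)}$ of them. An arc increases either $s$ or $t$ by~$1$, and thereby adds one
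item to one of the two prefixes. If this item was in neither prefix, the arc decides
whether it belongs to~$S$. Otherwise its membership is read from the current state. In
both cases the next state is determined. Consider a path from the initial state at
$(0,0)$ to the state at $(K,K)$ with weight~$W$. It decides the membership of every item
once and checks every prefix of both orders, so it yields a solution.

Conversely, suppose that a feasible routing exists. Let $R_S$ be an economical one, and
let $W=w(S)$. We show that $S$ gives such a path. Write $f_0=e_K$. For $0\le s,t<K$, the
sides of the cut $\{e_s,f_t\}$ have the node sets
\[
\{q_{t+1},\ldots,q_K,p_1,\ldots,p_s\}\quad\text{and}\quad
\{p_{s+1},\ldots,p_K,q_1,\ldots,q_t\}.
\]
The detours on them are exactly the items of $E_1(s,t)$ and of $E_2(s,t)$, respectively.
By Lemma~\ref{lem:detour}, one of these sets has fewer than $D$ elements.

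Increasing $s$ adds at most one item to $E_1$ and none to~$E_2$. Increasing $t$ adds at
most one item to $E_2$ and none to~$E_1$. So, as long as $s,t<K$, one of the two moves
keeps both sizes at most~$D$. Once $s=K$, the set $E_2$ is empty for all~$t$, and we can
increase $t$ up to~$K$. The case $t=K$ is symmetric. Thus the path exists, and a graph
search finds one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:easy}.2]
There are at most $n^2$ demands, so we can try all load bounds $L\le n^2D$. Give each edge
the capacity~$L$. Split the nodes so that each node is an endpoint of at most one demand,
and give the new edges the capacity~$n^2D$. The ring now has $O(n^2)$ nodes, and
feasibility is unaffected.

Consider an economical routing and fix an edge~$e$. Move a second edge $f$ around the ring
so that one side $P$ of $\{e,f\}$ grows, node by node, from a single node to all nodes but
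one. The detours on $P$ are the demands with both endpoints in $P$ that are routed
through~$e$. Their number starts at $0$ and grows by at most~$1$ per move. If it
reaches~$D$, stop there; by Lemma~\ref{lem:detour}, the other side has fewer than $D$
detours. If it never does, stop at the last position, where the other side has no
detours. In either case we obtain a cut $\{e,f\}$ with at most $2D$ detours in total.

The algorithm tries all $n^{O(D)}$ choices of $f$ and of a set of at most $2D$ detours.
Such a choice fixes the routes of all demands not separated by $\{e,f\}$. Delete these
demands and subtract their loads from the capacities. If at most one demand remains, test
its routes directly. Otherwise suppress each node that is no longer an endpoint, replacing
its two edges by one edge with the smaller capacity. Every remaining demand joins the two
sides of the cut, so the result is a capacitated two-order ring, and Lemma~\ref{lem:dp}
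applies. Any routing found in this way extends to a feasible routing of the whole
instance. If the instance is feasible, the choice described in the preceding paragraph
succeeds.
\end{proof}

\end{document}
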